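\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Extremal quasiregularly elliptic manifolds]{A short proof of the rigidity of extremal quasiregularly elliptic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a closed quasiregularly elliptic $n$-manifold is aspherical exactly when its fundamental group has growth of order $n$, and exactly when this group is torsion free and virtually $\Z^n$. The proof works with integral homology, and so it also closes a known gap in the original argument of Luisto and Pankka.
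\end{abstract}

\subjclass[2020]{30C65 (57M12)}

\maketitle

\section{Introduction}

Let $N$ be a closed, connected, and oriented Riemannian manifold of dimension $n\ge 2$. A continuous map $f\in W^{1,n}_\loc(\R^n,N)$ is \emph{quasiregular} if, for some $K\ge 1$, its differential and Jacobian are related by
\[
|Df|^n\le KJ_f \quad\text{almost everywhere.}
\]
If a non-constant map of this kind exists, $N$ is called \emph{quasiregularly elliptic}.

Up to finite covers, the only such manifolds with $n\le 3$ are $\bS^2$, $\bT^2$, $\bS^3$, $\bS^2\times\bS^1$, and $\bT^3$; see Jormakka \cite{Jormakka}. In all dimensions, two classical theorems restrict the fundamental group. Varopoulos \cite[Theorem X.5.1]{VSC} proved that \emph{for quasiregularly elliptic $N$, the group $\pi_1(N)$ grows polynomially and its order of growth $\ord(\pi_1(N))$ is at most $n$}. Gromov \cite{Gromov81} proved that \emph{a finitely generated group of polynomial growth has a nilpotent subgroup of finite index}.

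The subject of this note is the case of equality in Varopoulos' bound, described by the main theorem of Luisto and Pankka \cite{LP}.

\begin{theorem}\label{thm:main}
For a closed quasiregularly elliptic $n$-manifold $N$, each of the following conditions implies the other two:
\begin{enumerate}
\item $\ord(\pi_1(N))=n$; \label{item:ord}
\item $N$ is aspherical, that is, its universal cover $\tilde N$ is contractible; \label{item:asph}
\item $\pi_1(N)$ is torsion free and virtually $\Z^n$. \label{item:Zn}
\end{enumerate}
\end{theorem}

To pass from \eqref{item:ord} to \eqref{item:asph}, Luisto and Pankka prove a Poincar\'e inequality on $\tilde N$ and deduce from the theory of Heinonen and Koskela that $\tilde N$ is a Loewner space. Zalcman's lemma and a theorem of Onninen and Rajala then give a proper quasiregular map $\R^n\to\tilde N$. The degree of this map is not controlled, and the concluding cup product argument \cite[Lemma 3.2]{LP} does not detect torsion classes. Thus, as Pankka later observed, their proof shows only that $\tilde N$ is \emph{rationally} acyclic. This is reported by Manin and Prywes \cite[Section 1.2]{MP}, who leave asphericity open. We know of no later proof.

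Our proof uses none of the tools just listed, and it treats torsion together with the rest of the homology. We start, as \cite{LP} does, from the theorems of Varopoulos and Gromov. Beyond these we need only textbook facts on Sobolev spaces, homology, and nilpotent groups. Quasiregularity enters the argument only through its definition.

The role of torsion is visible in the following consequence. It is due to Peltonen \cite{Peltonen} when $\Sigma$ is not a rational homology sphere, but it also applies, for example, to $\Sigma=SU(3)/SO(3)$.

\begin{corollary}
If $\Sigma$ is a closed simply connected $n$-manifold with $H_k(\Sigma;\Z)\ne0$ for some $0<k<n$, then $\bT^n\#\Sigma$ is not quasiregularly elliptic.
\end{corollary}

Indeed, $\bT^n\#\Sigma$ has the fundamental group of $\bT^n$ but not its homology, so it is not aspherical.

The closest precedent for our proof is Gromov's theorem \cite[Theorem 2.45]{Gromov-book}: \emph{a closed $n$-manifold with virtually $\Z^n$ fundamental group is aspherical if it receives a Lipschitz map of positive asymptotic degree from $\R^n$}. The idea of differentiating a large-scale limit of the map comes from this Lipschitz setting; see also Le Donne and Pankka \cite{LDP}. We obtain such a limit for quasiregular maps by the normalization of Prywes \cite{Prywes} and of Heikkil\"a and Pankka \cite{HP}.

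\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Let $M$ be a finite cover of $N$ with torsion free nilpotent fundamental group, and let $b$ be its first Betti number. Integration of closed $1$-forms gives a map $u\colon\tilde M\to\R^b$. In Section \ref{sec:limit} we compose $u$ with a lift of the quasiregular map and show that suitable rescalings converge to a Sobolev map $g$ whose differential has rank $b$ on a set of positive measure. This is a small part of the method of \cite{Prywes,HP}, and we prove it directly from Rellich's theorem.

The rest follows from this rank condition. Suppose first that $\pi_1(M)\cong\Z^n$. Then $g$ is close to an invertible affine map on some small sphere. The rescaled maps therefore send a ball over arbitrarily large compact subsets of $\tilde M$ with degree $\pm1$, and $\tilde M$ is contractible. This is the new step, and it is carried out in Section \ref{sec:asph}. In Section \ref{sec:group} the rank condition shows that $\pi_1(M)\cong\Z^b$ always holds, a result of Manin and Prywes \cite[Theorem 1.3]{MP} whose cup product idea we follow. All three conditions in Theorem \ref{thm:main} are then equivalent to $b=n$.

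\section{A limit of maximal rank}
\label{sec:limit}

Throughout this section, $f\colon\R^n\to M$ is a non-constant quasiregular map into a closed $n$-manifold with $b=\dim H^1(M;\R)\ge1$. Fix closed $1$-forms $\alpha_1,\dots,\alpha_b$ representing a basis of $H^1(M;\R)$. By Poincar\'e duality, there are closed $(n-1)$-forms $\beta_1,\dots,\beta_b$ such that
\begin{equation}\label{eq:dual}
\alpha_i\wedge\beta_k-\delta_{ik}\vol_M\quad\text{is exact for all $i$ and $k$.}
\end{equation}
Let $u=(u^1,\dots,u^b)\colon\tilde M\to\R^b$ be a map on the universal cover for which $du^i$ is the lift of $\alpha_i$. Fix a lift $\tilde f\colon\R^n\to\tilde M$ of $f$ and put $v=u\circ\tilde f$. Then $dv^i=f^*\alpha_i$.

Let $\omega$ be a smooth $\ell$-form on $M$, where $1\le\ell\le n-1$. The distortion inequality gives
\begin{equation}\label{eq:bound}
|f^*\omega|^{n/\ell}\le CJ_f,\qquad C=C(n,K,\omega).
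\end{equation}
We will also use two standard identities of distributions: $d(f^*\omega)=f^*d\omega$, and $d(h\theta)=dh\wedge\theta$ for a function $h\in W^{1,n}_\loc$ and a weakly closed form $\theta\in L^{n/(n-1)}_\loc$. The first follows by mollifying $f$ in charts and the second by mollifying $h$.

Write $A(E)=\int_EJ_f$ and $B(r)=B(0,r)$. The next lemma combines a weak form of the growth estimate of Bonk and Heinonen \cite[Theorem 1.11]{BH} with Rickman's hunting lemma \cite[Lemma 5.1]{Rickman}; see also \cite[Lemma 2.1]{BP}.

\begin{lemma}\label{lem:balls}
There are a constant $\kappa=\kappa(n)$ and balls $B_j\subset\R^n$ such that $A(B_j)\ge j$ and $A(2B_j)\le\kappa A(B_j)$ for all $j\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, $\vol_M=\alpha_1\wedge\beta_1+d\tau$ for a smooth form $\tau$. Given $r>0$, let $c$ be the mean of $v^1$ over $B(2r)$ and let $E_r=B(2r)\setminus B(r)$. We test the identity
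\[
f^*\vol_M=d\bigl((v^1-c)f^*\beta_1+f^*\tau\bigr)
\]
against a non-negative $\eta\in C_c^\infty(B(2r))$ with $\eta=1$ on $B(r)$ and $|d\eta|\le2/r$. By \eqref{eq:bound} and the inequalities of H\"older and Poincar\'e,
\begin{align*}
A(B(r))&\le\frac Cr\int_{E_r}\bigl(|v^1-c|+1\bigr)J_f^{(n-1)/n}\\
&\le C'\bigl(A(B(2r))^{1/n}+1\bigr)A(E_r)^{(n-1)/n},
\end{align*}
with constants independent of $r$. If $A(\R^n)$ were finite, the right side would tend to zero as $r\to\infty$. Then $J_f$, and hence $Df$, would vanish, and $f$ would be constant. Thus $A(\R^n)=\infty$.

Choose $\kappa$ so that, for every ball $B$ of radius $r$, the ball $2B$ is covered by $\kappa$ balls of radius $r/2$ centered in $2B$. Start from a ball $B$ with $A(B)\ge j$. If $A(2B)>\kappa A(B)$, one of these smaller balls has measure greater than $A(B)$; replace $B$ by it and repeat. The balls stay in a bounded set, on which $J_f$ is integrable, and the radius is halved at each step. So the process stops, and we take the last ball as $B_j$.
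\end{proof}

Let $T_j(x)=a_j+r_jx$, where $B_j=B(a_j,r_j)$, and put $R_j=A(B_j)^{1/n}$. Then $R_j\to\infty$. On $\Omega=B(2)$ we define continuous maps
\begin{equation}\label{eq:gj}
g_j=R_j^{-1}(v\circ T_j-c_j)\colon\Omega\to\R^b,
\end{equation}
where $c_j$ is the mean of $v\circ T_j$ over $\Omega$.

\begin{lemma}\label{lem:limit}
A subsequence of $(g_j)$ converges, weakly in $W^{1,n}(\Omega,\R^b)$ and strongly in $L^n(\Omega,\R^b)$, to a map $g$ whose differential has rank $b$ on a set of positive measure. Moreover, the cup product $\bigwedge^2H^1(M;\R)\to H^2(M;\R)$ is injective.
\end{lemma}

\begin{proof}
For a smooth $\ell$-form $\omega$ on $M$, set $P_j\omega=R_j^{-\ell}(f\circ T_j)^*\omega$. Then $P_j$ preserves wedge products and $P_j\alpha_i=dg_j^i$. If $1\le\ell\le n-1$, then by \eqref{eq:bound} and Lemma \ref{lem:balls},
\begin{equation}\label{eq:bounded}
\int_\Omega|P_j\omega|^{n/\ell}\le CR_j^{-n}A(2B_j)\le C\kappa.
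\end{equation}
It follows that exact forms vanish in the limit: as distributions,
\begin{equation}\label{eq:exact}
P_j(d\omega)=R_j^{-1}d(P_j\omega)\to0.
\end{equation}

By \eqref{eq:bounded}, the Poincar\'e inequality, and Rellich's theorem, a subsequence of $(g_j)$ converges to a map $g$ in the stated sense. We may also assume that each sequence $(P_j\beta_k)_j$ has a weak limit $\theta_k$ in $L^{n/(n-1)}(\Omega)$.

Let $(\omega,\theta)$ be one of the pairs $(\beta_k,\theta_k)$ or $(\alpha_k,dg^k)$. The weakly closed forms $P_j\omega$ converge to $\theta$ weakly in $L^{n/(n-1)}(\Omega)$, while $g_j\to g$ strongly in $L^n(\Omega)$. Hence, as distributions,
\begin{equation}\label{eq:product}
P_j(\alpha_i\wedge\omega)=d(g_j^i\,P_j\omega)\to d(g^i\theta)=dg^i\wedge\theta.
\end{equation}
By \eqref{eq:dual}, \eqref{eq:exact}, and \eqref{eq:product}, the forms $P_j\vol_M$ converge as distributions to the integrable form $\mu=dg^1\wedge\theta_1$, and
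\[
dg^i\wedge\theta_k=\delta_{ik}\,\mu\quad\text{almost everywhere in }\Omega.
\]
Thus $dg^1,\dots,dg^b$ are linearly independent at almost every point where $\mu\ne0$. These points form a set of positive measure, since each $P_j\vol_M$ is non-negative and has integral $1$ over $B(1)$.

Finally, suppose that $\sum_{i<k}c_{ik}\,\alpha_i\wedge\alpha_k$ is exact for some $c_{ik}\in\R$. Then $\sum_{i<k}c_{ik}\,dg^i\wedge dg^k=0$ almost everywhere by \eqref{eq:exact} and \eqref{eq:product}. By the linear independence, all $c_{ik}$ vanish.
\end{proof}

\section{Degree one and asphericity}
\label{sec:asph}

We keep the notation of Section \ref{sec:limit} and assume in this section that $\pi_1(M)\cong\Z^n$, so that $b=n$. The two lemmas below show that $M$ is aspherical.

A deck transformation $\gamma$ of $\tilde M$ satisfies $u\circ\gamma=u+t_\gamma$, where $t_\gamma$ is the vector of periods of $\alpha_1,\dots,\alpha_n$ along $\gamma$. By de Rham's theorem, $\gamma\mapsto t_\gamma$ is an isomorphism of $\pi_1(M)$ onto a lattice in $\R^n$. Since $M$ is compact, it follows that $u\colon\tilde M\to\R^n$ is proper.

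\begin{lemma}\label{lem:degree}
For every $\rho>0$ there are a closed ball $\Delta\subset\R^n$ and a continuous map $F\colon\Delta\to\tilde M$ such that $|u\circ F|>\rho$ on $\partial\Delta$ and
\[
u\circ F\colon(\Delta,\partial\Delta)\to(\R^n,\R^n\setminus\{0\})
\]
has degree $\pm1$.
\end{lemma}

\begin{proof}
Let $g$ be the limit in Lemma \ref{lem:limit}, and pass to a subsequence for which $\sum_j\int_\Omega|g_j-g|^n<\infty$. By Lebesgue's differentiation theorem, there are a point $x_0\in\Omega$ and an invertible linear map $L$ such that
\begin{equation}\label{eq:lebesgue}
\fint_{B(x_0,s)}|Dg-L|^n\to0\quad\text{as }s\to0.
\end{equation}
Put $\lambda=\min_{|x|=1}|Lx|>0$ and $S_r=\partial B(x_0,r)$. By Fubini's theorem and Fatou's lemma, almost every small $r$ has the following properties: the restrictions of $g$ and of all $g_j$ belong to $W^{1,n}(S_r)$, with differentials given by restriction; $g_j\to g$ in $L^n(S_r)$; and $\liminf_j\int_{S_r}|Dg_j|^n<\infty$.

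Since $n>\dim S_r$, Morrey's embedding $W^{1,n}(S_r)\subset C(S_r)$ holds and is compact. So, for each such $r$, a subsequence of $(g_j)$ converges uniformly on $S_r$ to the continuous representative of $g|S_r$, and
\[
\osc_{S_r}(g-L)\le C(n)\,r\left(\fint_{S_r}|Dg-L|^n\right)^{1/n}.
\]
Here $\osc$ is the diameter of the image. By \eqref{eq:lebesgue}, we can fix such a radius $r$ for which the right side is less than $\lambda r/2$. Then $\osc_{S_r}(g_j-L)<\lambda r/2$ for infinitely many $j$. By \eqref{eq:gj}, for these $j$ there are points $y_j\in\R^n$ with
\[
|u(\tilde f(T_jx))-y_j-R_jL(x-x_0)|\le\tfrac12\lambda rR_j\quad\text{for }x\in S_r.
\]

Choose deck transformations $\gamma_j$ so that the vectors $y_j+t_{\gamma_j}$ remain bounded. Let $\Delta=\bar B(x_0,r)$ and $F_j=\gamma_j\circ\tilde f\circ T_j|\Delta$. Since $R_j\to\infty$, for large $j$ and all $x\in\partial\Delta$ we have
\[
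|u(F_j(x))-R_jL(x-x_0)|\le\tfrac34\lambda rR_j
\quad\text{and}\quad
|R_jL(x-x_0)|\ge\lambda rR_j.
\]
Hence $|u\circ F_j|\ge\lambda rR_j/4$ on $\partial\Delta$, and the linear homotopy from $u\circ F_j$ to the invertible affine map $x\mapsto R_jL(x-x_0)$ has no zeros on $\partial\Delta$. We may take $F=F_j$ for a large $j$.
\end{proof}

The second lemma is a local version of the classical fact that maps of degree one are surjective in integral homology.

\begin{lemma}\label{lem:contractible}
The universal cover $\tilde M$ is contractible.
\end{lemma}

\begin{proof}
We write $X=\tilde M$ and use integer coefficients. By the theorems of Hurewicz and Whitehead, it suffices to show that every class $z\in H_k(X)$, $k\ge1$, is zero.

For a compact set $E\subset X$, let $o_E\in H_n(X,X\setminus E)$ be the orientation class. It generates this group if $E$ is connected; see \cite[Lemma 3.27]{Hatcher}. By Poincar\'e duality $H^{n-k}_c(X)\cong H_k(X)$ \cite[Theorem 3.35]{Hatcher}, we have $z=o_E\frown c$ for some compact set $E$ and some $c\in H^{n-k}(X,X\setminus E)$. After enlarging $E$, we may assume that it is connected and contains the compact set $u^{-1}(0)$.

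Lemma \ref{lem:degree}, applied with $\rho>\max_E|u|$, gives maps of pairs
\[
(\Delta,\partial\Delta)\xrightarrow{\ F\ }(X,X\setminus E)\xrightarrow{\ u\ }(\R^n,\R^n\setminus\{0\})
\]
whose composition has degree $\pm1$. Write $F_*[\Delta]=m\,o_E$, where $[\Delta]$ generates $H_n(\Delta,\partial\Delta)$ and $m\in\Z$. Then $m$ divides the degree of $u\circ F$, so $m=\pm1$. By naturality of the cap product,
\[
\pm z=F_*[\Delta]\frown c=F_*\bigl([\Delta]\frown F^*c\bigr)\in F_*H_k(\Delta)=0.\qedhere
\]
\end{proof}

\section{The fundamental group}
\label{sec:group}

It remains to reduce Theorem \ref{thm:main} to the situation of Section \ref{sec:asph}. We use a classical relation between cup products and commutators; see Sullivan \cite{Sullivan}.

\begin{lemma}\label{lem:abelian}
Let $M$ be a closed quasiregularly elliptic manifold. If $\Gamma=\pi_1(M)$ is nilpotent and torsion free, then $\Gamma$ is abelian.
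\end{lemma}

\begin{proof}
Let $\Gamma'$ be the commutator subgroup. Consider the inflation--restriction exact sequence \cite[6.8.3]{Weibel} with real coefficients,
\[
H^1(\Gamma/\Gamma')\to H^1(\Gamma)\to H^1(\Gamma')^\Gamma\to H^2(\Gamma/\Gamma')\to H^2(\Gamma).
\]
The first arrow is an isomorphism. Since $\Gamma/\Gamma'$ is finitely generated and abelian, $H^2(\Gamma/\Gamma')=\bigwedge^2H^1(\Gamma/\Gamma')=\bigwedge^2H^1(M)$. The last arrow, followed by the natural map $H^2(\Gamma)\to H^2(M)$, is then the cup product. This is injective by Lemma \ref{lem:limit}, or trivially if $H^1(M)=0$. Hence $H^1(\Gamma')^\Gamma=0$. In other words, every homomorphism $\Gamma'\to\R$ invariant under conjugation by $\Gamma$ is zero.

Being finitely generated, nilpotent, and torsion free, $\Gamma$ has a central series $\Gamma=G_0\supset\dots\supset G_s=\{1\}$ with infinite cyclic factors \cite[5.2.20]{Robinson}. If $\Gamma'\ne\{1\}$, let $i<s$ be the largest index with $\Gamma'\subset G_i$. The homomorphism $\Gamma'\to G_i/G_{i+1}\cong\Z$ is non-zero, and it is invariant because the series is central. This contradiction shows that $\Gamma'=\{1\}$.
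\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\pi_1(N)$ is virtually nilpotent by the theorems of Varopoulos and Gromov, and a finitely generated nilpotent group is virtually torsion free \cite[5.4.15]{Robinson}. So $N$ has a finite cover $M$ whose fundamental group is nilpotent and torsion free. The quasiregular map lifts to $M$, and Lemma \ref{lem:abelian} gives $\pi_1(M)\cong\Z^b$ for some $b\ge0$. In particular, $\ord(\pi_1(N))=b$.

If \eqref{item:ord} holds, then $b=n$, and $\tilde N=\tilde M$ is contractible by Lemma \ref{lem:contractible}. This is \eqref{item:asph}.

If \eqref{item:asph} holds, then the closed oriented $n$-manifold $M$ is homotopy equivalent to $\bT^b$, so $b=n$. Suppose that $\pi_1(N)$ had a non-trivial finite cyclic subgroup $G$. Then the $n$-manifold $\tilde N/G$ would be a $K(G,1)$, which is impossible because $H_k(G;\Z)\ne0$ for all odd $k$. This proves \eqref{item:Zn}.

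Finally, \eqref{item:Zn} implies \eqref{item:ord}, since passing to a subgroup of finite index does not change the order of growth.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} M.~Bonk and J.~Heinonen, \emph{Quasiregular mappings and cohomology}, Acta Math. \textbf{186} (2001), 219--238.

\bibitem{BP} M.~Bonk and P.~Poggi-Corradini, \emph{The Rickman--Picard theorem}, Ann. Acad. Sci. Fenn. Math. \textbf{44} (2019), 615--633.

\bibitem{Gromov81} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{53} (1981), 53--73.

\bibitem{Gromov-book} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Progress in Mathematics 152, Birkh\"auser, 1999.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{HP} S.~Heikkil\"a and P.~Pankka, \emph{De Rham algebras of closed quasiregularly elliptic manifolds are Euclidean}, Ann. of Math. (2) \textbf{201} (2025); arXiv:2302.11440.

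\bibitem{Jormakka} J.~Jormakka, \emph{The existence of quasiregular mappings from $\R^3$ to closed orientable $3$-manifolds}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes \textbf{69} (1988).

\bibitem{LDP} E.~Le Donne and P.~Pankka, \emph{Closed BLD-elliptic manifolds have virtually Abelian fundamental groups}, New York J. Math. \textbf{20} (2014), 209--216.

\bibitem{LP} R.~Luisto and P.~Pankka, \emph{Rigidity of extremal quasiregularly elliptic manifolds}, Groups Geom. Dyn. \textbf{10} (2016), 723--732; arXiv:1307.7940.

\bibitem{MP} F.~Manin and E.~Prywes, \emph{On elliptic and quasiregularly elliptic manifolds}, arXiv:2410.19121.

\bibitem{Peltonen} K.~Peltonen, \emph{On the existence of quasiregular mappings}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes \textbf{85} (1992).

\bibitem{Prywes} E.~Prywes, \emph{A bound on the cohomology of quasiregularly elliptic manifolds}, Ann. of Math. (2) \textbf{189} (2019), 863--883.

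\bibitem{Rickman} S.~Rickman, \emph{On the number of omitted values of entire quasiregular mappings}, J. Analyse Math. \textbf{37} (1980), 100--117.

\bibitem{Robinson} D.~J.~S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Graduate Texts in Mathematics 80, Springer, 1996.

\bibitem{Sullivan} D.~Sullivan, \emph{On the intersection ring of compact three manifolds}, Topology \textbf{14} (1975), 275--277.

\bibitem{VSC} N.~Th. Varopoulos, L.~Saloff-Coste, and T.~Coulhon, \emph{Analysis and geometry on groups}, Cambridge Tracts in Mathematics 100, Cambridge University Press, 1992.

\bibitem{Weibel} C.~A. Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
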